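# A short proof of the implicit function theorem over free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Kharlampovich–Myasnikov implicit function theorem for regular quadratic equations and regular NTQ systems over a free group. The proof covers non-orientable equations, inequations and effectivity, and it also yields the parametrization theorem for towers. It does not use the Makanin–Razborov process, real trees, the shortening argument or JSJ theory. Its two main steps are counting arguments about tripods in simplicial trees.

## 1. Introduction

Let $F$ be a non-abelian free group of finite rank. Formulas may contain constants from $F$. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$.

A *standard quadratic equation* over a group $A$ is $S(X)=1$, where $S$ is $\prod[x_i,y_i]$, or $\prod x_i^2$, or one of these products (possibly empty) followed by $c_1^{z_1}\cdots c_m^{z_m}d$. Here $m\ge0$ and $c_j,d\in A\setminus\{1\}$. Write $S=r_1\cdots r_k$, where the *atoms* $r_j$ are the displayed factors, including $d$. Put
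$$A_S=(A*F(X))/\langle\!\langle S\rangle\!\rangle .$$

The *surface* $\Sigma$ of $S$ is a sphere with one hole for each atom, with a one-holed torus glued in for each commutator and a Möbius band for each square. The equation is *regular* in the following cases:

- $S=[x,y]d$, and there is a solution in $A$;
- $S=[x_1,y_1][x_2,y_2]$;
- $\chi(\Sigma)\le-2$, and there is a solution in $A$ in which the atoms do not all commute.

The condition $\chi(\Sigma)\le -2$ is the condition $\kappa(S)\ge4$ of [KM].

The *coordinate group* of a system $U(X)=1$ over $F$ is the quotient of $F*F(X)$ by the words that vanish on all solutions in $F$. A *regular NTQ system* is built in finitely many steps. Each step adds new variables, subject either to no equation or to a regular equation over the coordinate group obtained so far.

**Theorem 1 (implicit function theorem).** *Let $U(X)=1$ be a regular NTQ system over $F$ with coordinate group $G$. Let $\varphi(X,Y)$ be quantifier-free, and suppose that*
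$$F\models\forall X\,\bigl(U(X)=1\to\exists Y\,\varphi(X,Y)\bigr).$$
*Then $G\models\varphi(X,y)$ for some tuple $y$ in $G$, and $y$ can be found algorithmically.*

Taking $\varphi$ to be $T=1$, or $T=1\wedge W\ne1$, gives Theorems 3, 9 and 11 of [KM] (numbered as in the arXiv version).

### Previous proofs

The case of an empty system is due to Merzlyakov [Me] and, with inequations, to Sacerdote [Sa]. That case has short combinatorial proofs and broad generalizations [CGN, AF]. For quadratic equations I know of two approaches.

- Kharlampovich and Myasnikov [KM, KM2] use the Makanin–Razborov process with parameters, cut equations, and a long analysis of cancellation under iterated Dehn twists.
- Sela [Se] constructs test sequences, passes to actions on real trees, and applies the Rips machine and the shortening argument. This approach is developed further in [BS, dN, He].

### What is new

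The contribution of this paper is the proof. Call a group containing $F$ *good* if it satisfies every $\forall\exists$-sentence true in $F$. We prove the following closure properties directly. Theorem 1 then follows by induction.

**Theorem 2.** *If $A$ is good, then so are the following groups:*

*(a) $A*_EE'$, where $E$ is the centralizer of a nontrivial element of $A$, and $E'\supset E$ is abelian with $E'/E\cong\mathbb Q$;*

*(b) $A_S$, for every regular equation $S$ over $A$;*

*(c) $A*\mathbb Z$.*

The main new point is that (b) follows from (a). We twist a solution alternately along two filling curves, each time by a new letter. By (a), the resulting group is good. It is also a long chain of amalgams over $\pi_1\Sigma$. A bounded number of elements spans a subtree of its Bass–Serre tree with boundedly many branch points, so some link of the chain meets none of them. At that link the interior of $\Sigma$ can be cut out, and what remains maps back to $A_S$.

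### Tools and credit

Besides Bass–Serre theory and elementary topology of surfaces, we use two classical facts.

**(B)** (Baumslag [Ba].) Let $u,g_0,\dots,g_k\in F$, with $u\neq1$, $k\ge1$ and $[g_j,u]\ne1$ for $0<j<k$. Let $m_1,\dots,m_k$ be nonzero integers. Then $g_0u^{nm_1}g_1\cdots u^{nm_k}g_k\ne1$ for all large $n$.

**(T)** (Thurston, Penner [Th, Pe, FLP].) Let $\Sigma$ be a one-holed torus or a compact surface with $\chi\le-2$. Let $\alpha$ be a two-sided simple closed curve that is not boundary-parallel and bounds neither a disc nor a Möbius band. Then $\alpha$ and its image $\beta$ under some homeomorphism *fill*: their geodesic representatives cross, and cut $\Sigma$ into discs and boundary annuli. (Use a high power of a pseudo-Anosov homeomorphism.)

Several ideas have older sources.

- Lemma 5 combines Merzlyakov's marking of subwords with the linear algebra behind Bulitko's bound on the exponent of periodicity.
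- The letter-by-letter map of Lemma 6 resembles Rolli's split quasicocycles [Ro].
- Twisting by new letters comes from [KM1], and Lemma 7 sharpens an embedding constructed there; see also the appendix of [GLS].
- The count in Section 5 is in the spirit of accessibility [Du, De] and of the drilling argument of Agol and Liu [AL].

No result of these papers is assumed.

## 2. Good groups and local embeddings

A good group satisfies the universal sentences true in $F$. So it is torsion-free, centralizers of its nontrivial elements are abelian and malnormal, and any two non-commuting elements freely generate a free group. For $u\in A\setminus\{1\}$ with centralizer $E$, put
$$A(u,\tau)=A*_E(E\times\langle\tau\rangle),\qquad A(u,\mathbb Q)=A*_E(E\times\mathbb Q).$$

Let $\Omega$ be a finite subset of a group. A map $s:\Omega\to\Gamma$ is a *local embedding* if $s(xy)=s(x)s(y)$ whenever $x,y,xy\in\Omega$, and $s(x)\ne1$ whenever $x\neq1$.

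Say that $\Omega$ *records* a word $w(b)$ if it contains $1$, the entries of $b$, their inverses, and the values of all prefixes of $w$. In that case $s(w(b))=w(s(b))$, so $s$ preserves the truth or falsity of $w(b)=1$.

In what follows, tuples related by an arrow always begin with a fixed basis of $F$. For tuples $a$ in $A$ and $g$ in $\Gamma$, write
$$a\to_Ng$$
if every $\Omega\subset A$ that has at most $N$ elements and contains the entries of $a$ admits a local embedding in $\Gamma$ sending $a$ to $g$. This relation is transitive.

**Lemma 3.** *Let $\Gamma$ contain $F$.*

*(i) If $\Gamma$ is good, then for every tuple $g$ in $\Gamma$ and every $N$ there is a tuple $a$ in $F$ with $a\to_Ng$.*

*(ii) Suppose every finite subset of $\Gamma$ lies in the subgroup generated by a tuple $g$ with the following property: for every $N$, some tuple $a$ in some good group satisfies $a\to_Ng$. Then $\Gamma$ is good.*

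*Proof.* (i) The *table* of $(\Omega,a)$ lists the relations $xy=z$ in $\Omega$, and says which elements are $1$ and the entries of $a$. For $|\Omega|\le N$ there are finitely many tables. For each table, "there is a local embedding sending $a$ to $X$" is an existential formula in $X$.

Let $\Psi(X)$ be the disjunction of those formulas that fail at $g$. The sentence $\forall X\,\Psi$ is false in $\Gamma$, hence false in $F$. Let $a$ be a counterexample in $F$. For any $\Omega\subset F$ containing $a$ with $|\Omega|\le N$, the inclusion shows that the formula of $(\Omega,a)$ holds at $a$. So this formula is not a disjunct of $\Psi$, and it holds at $g$.

(ii) Suppose $F\models\forall X\exists Y\varphi$. After substituting words for $X$, it suffices to solve $\varphi(g,Y)$ for $g$ as in the hypothesis. Take $N$ large in terms of $\varphi$ and the length of $g$, and take $a\to_Ng$ in a good group. Solve $\varphi(a,b)$ there, and let $\Omega$ record all the words of $\varphi(a,b)$. Then $\varphi(g,s(b))$ holds. ∎

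**Lemma 4.** *Let $A$ be good and let $\Omega\subset A(u,\tau)$ be finite. For some $e\in E$, the retraction onto $A$ given by $\tau\mapsto e$ kills no nontrivial element of $\Omega$.*

*Proof.* Each element of $\Omega\setminus A$ has the form $g_0\tau^{m_1}g_1\cdots\tau^{m_k}g_k$, with $k\geq 1$, $m_j\ne0$, and $[g_j,u]\neq1$ for $0<j<k$. Consider the statement: for all $u\ne1$ and all $g_j$ satisfying these inequations, there is $e$ commuting with $u$ such that these finitely many words are nontrivial at $\tau=e$. It is an $\forall\exists$-sentence, true in $F$ by (B). So it holds in $A$. ∎

## 3. Extending a centralizer

We first treat $F$ itself.

**Lemma 5.** *For every $N$ there is $M\ge1$ with the following property. For every $u\in F\setminus\{1\}$ and every tuple $b$ in $F$, there is $v\in F$ with $(b,v)\to_N(b,\tau^M)$, from $F$ to $F(u,\tau)$.*

*Proof.* We may assume that $u$ generates its centralizer. In the Cayley tree, call the translates of the axis of $u$ *lines*, and orient them equivariantly. Then $F(u,\tau)=\Phi\rtimes F$, where $\Phi$ is free on letters $\tau_\ell$ indexed by the lines: the translate of the axis by $g$ has the letter $g\tau g^{-1}$.

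Fix a vertex $o$ on the axis. Choose $R$ such that distinct lines overlap in length at most $R$, and every entry of $b$ moves $o$ by at most $R$.

*Marking.* Let $\delta_\ell(x,y)$ be the signed length of $[x,y]\cap\ell$. Then
$$\delta_\ell(x,y)+\delta_\ell(y,z)+\delta_\ell(z,x)=0.$$
Given an odd function $f:\mathbb Z\to\mathbb Z$ that vanishes on $[-2R,2R]$, put
$$c(x,y)=\prod_\ell\tau_\ell^{\,f(\delta_\ell(x,y))},\qquad s(g)=c(o,go)\,g .$$
The product is over the lines that overlap $[x,y]$ in length greater than $2R$, in their order along $[x,y]$. This order is well defined because none of these overlaps contains another.

The function $c$ is equivariant, and $c(y,x)=c(x,y)^{-1}$. Hence $s(gh)=s(g)s(h)$ provided that
$$c(x,y)\,c(y,z)\,c(z,x)=1\quad\text{for }(x,y,z)=(o,go,gho).\tag{1}$$
Also $s(b)=b$, and $s(g)\ne1$ for $g\ne1$.

*A triangle imposes at most three conditions.* Let $m$ be the centre of the tripod spanned by $x,y,z$. A line missing $m$ meets at most one leg, and contributes inverse factors to the two sides containing that leg.

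At most one line through $m$ overlaps the leg $[m,x]$ in length greater than $R$. Call it $\ell_x$ if it exists, and define $\ell_y,\ell_z$ likewise. A line through $m$ that contributes to $c(x,y)$ must be $\ell_x$ or $\ell_y$. So
$$c(x,y)=p_x^{-1}\,\tau_{\ell_x}^{*}\tau_{\ell_y}^{*}\,p_y,$$
where $p_x$ is the product along $[m,x]$ over the lines missing $m$, and the stars denote integers. The other two sides are similar.

Thus the product in (1) is conjugate to a word $\tau_{\ell_x}^*\tau_{\ell_y}^*\tau_{\ell_z}^*$. Such a word is trivial if each letter has exponent sum zero, even when some of the three lines coincide. Therefore (1) follows from at most three equations
$$f(k_1)+f(k_2)+f(k_3)=0,\qquad\text{where }k_1+k_2+k_3=0.\tag{2}$$
The integers $k_j$ do not depend on $f$.

*Choosing $f$.* Put $v=u^n$, with $n>0$ to be chosen, and let $k_0$ be the translation length of $v$. Let $\Omega\subset F$ contain $b$ and $v$, with $|\Omega|\le N$. The triples $g,h,gh\in\Omega$ give at most $3N^2$ equations (2).

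Regard these as a homogeneous linear system in the unknowns $f(k)$, where $k>2R$ is $k_0$ or one of the $|k_j|$. Its matrix $\Lambda$ belongs to a finite set that depends only on $N$. Substituting $k$ for each unknown $f(k)$ satisfies every equation up to an error of at most $6R$.

Suppose the system forces $f(k_0)=0$. Then this coordinate is a rational combination of the rows of $\Lambda$. So $k_0\le c_NR$, for a constant $c_N\geq 2$ depending only on $N$.

Choose $n$ with $k_0>c_NR$. Then there is a rational solution with $f(k_0)=1$. As there are finitely many possible matrices, there is an integer solution with $f(k_0)=M$, where $M$ depends only on $N$. Extend this solution to an odd function, zero elsewhere.

Now $s$ is a local embedding of $\Omega$, with $s(b)=b$ and $s(v)=\tau^Mu^n$. We may take $n$ divisible by $M$. Compose $s$ with the automorphism that fixes $F$ and sends $\tau$ to $\tau u^{-n/M}$. The choice of $n$ did not depend on $\Omega$, so the lemma follows. ∎

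The next lemma transfers this to any good group.

**Lemma 6.** *Let $g$ be a tuple in a good group $A$, with an entry $u\ne1$. For every $N$ there is $N'$ with the following property. Suppose $a$ is a tuple in $F$ with $a\to_{N'}g$, and $\bar u$ is its entry corresponding to $u$. Then $(a,\tau^M)\to_N(g,\tau^M)$ for all $M$, from $F(\bar u,\tau)$ to $A(u,\tau)$.*

*Proof.* For large $N'$ we have $\bar u\ne1$. Let $H$ be the centralizer of $\bar u$ in $F$, and $E$ that of $u$ in $A$.

*Normal forms.* If $x^{-1}\in HxH$, then some element of $xH$ has its square in $H$, so $x\in H$. We can therefore choose a set $\mathcal R=\mathcal R^{-1}$ of representatives for the double cosets of $H$ in $F\setminus H$. Since $H$ is malnormal, each element of $F(\bar u,\tau)$ has a unique normal form
$$h_0r_1h_1\cdots r_kh_k,\qquad r_j\in\mathcal R,\quad h_j\in H\times\langle\tau\rangle,\quad h_j\notin H\ \text{ for }0<j<k.$$
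We call the $h_j$ and $r_j$ its *letters*.

We claim that the normal forms of $x$, $y$ and $xy$ are concatenations
$$p\,x'w,\qquad w^{-1}y'q,\qquad p\,z'q,\tag{3}$$
where $x',y',z'$ have at most three letters each. To see this, take the longest $w$ of even length such that $x=x_1w$ and $y=w^{-1}y_1$ letter by letter. Let $h$ be the last letter of $x_1$, and $h'$ the first letter of $y_1$.

- If $hh'\notin H$, or if $x_1$ or $y_1$ is a single letter, take $x'=h$, $y'=h'$ and $z'=(hh')$.
- Otherwise take the three-letter words $x'=h_1rh$ and $y'=h'r'h_2$. If $rhh'r'\in H$, then $r'=r^{-1}$ and $hh'=1$, contradicting the maximality of $w$. So $rhh'r'=er''e'$ with $e,e'\in H$ and $r''\in\mathcal R$. Take $z'=(h_1e)\,r''\,(e'h_2)$.

*The local embedding.* Let $\Omega$ contain $a$ and $\tau^M$, with $|\Omega|\le N$. Let $\pi:F(\bar u,\tau)\to F$ be the retraction killing $\tau$. Choose $\Omega_0\subset F$ recording:

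- for each triple $x,y,xy\in\Omega$, the relation obtained by applying $\pi$ to each letter of $x'y'=z'$;
- for each $\omega\in\Omega$ with at most three letters, the expression of $\pi(\omega)$ as the product of the images of its letters;
- the commutator $[\pi(l),\bar u]$, for each letter $l$ involved above.

The size of $\Omega_0$ is bounded in terms of $N$, and we take $N'$ above this bound. So there is a local embedding $\sigma:\Omega_0\to A$ with $\sigma(a)=g$.

Among the elements $\pi(l)$, the map $\sigma$ sends those in $H$ into $E$, and those in $\mathcal R$ into $A\setminus E$. Extend this assignment arbitrarily to an inverse-preserving map $\sigma'$ on $H\cup\mathcal R$, with $\sigma'(H)\subset E$ and $\sigma'(\mathcal R)\subset A\setminus E$. Define $s$ on normal forms letter by letter:
$$r\mapsto\sigma'(r),\qquad e\tau^m\mapsto\sigma'(e)\tau^m .$$

Each relation $x'y'=z'$ follows from its recorded image and the fact that $\tau$ commutes with $H$. Hence $s(x')s(y')=s(z')$, and (3) gives $s(x)s(y)=s(xy)$.

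A normal form with $k\ge1$ is sent to a nontrivial element, by the normal form theorem for amalgams. A nontrivial $e\tau^m\in\Omega$ is sent to $\sigma(e)\tau^m\neq1$. Finally, $s(\tau^M)=\tau^M$, and $s(a)=g$ because elements of $F$ have at most three letters. ∎

**Proof of Theorem 2(a).** Let $E$ be the centralizer of $u$. Every finite subset of $A*_EE'$ lies in a subgroup generated by $(g,t)$, where $g$ is a tuple in $A$ containing $u$, and $t\in E'\setminus E$.

Given $N$, take $M$ from Lemma 5 for $N+2$. Write $t=e\tau^M$ with $e\in E$ and $\tau\in E'$. Then $\langle A,\tau\rangle=A(u,\tau)$. Lemmas 3(i), 6 and 5, in that order, provide $a,\bar e,v$ in $F$ with
$$(a,\bar e,v)\to_{N+2}(a,\bar e,\tau^M)\to_{N+2}(g,e,\tau^M).$$
Hence $(a,\bar ev)\to_N(g,t)$, and Lemma 3(ii) applies. ∎

## 4. A faithful solution

Fix a good group $A$ and a regular equation $S=r_1\cdots r_k$ over it. The group $C=\pi_1\Sigma$ is generated by the $x_i$, the $y_i$ and the boundary atoms, with the single relation $r_1\cdots r_k=1$.

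For $B\supset A$, call a homomorphism $\rho:C\to B$ a *solution* if it sends each boundary atom to a conjugate of the corresponding constant. After conjugating $\rho$, we can always assume that $\rho(d)=d$.

To *extend* a good group $B$ along $u\ne1$ means to pass to $B(u,\mathbb Q)$. This group is good by Theorem 2(a). We write $t$ for the element $1$ of the new copy of $\mathbb Q$.

**Lemma 7.** *There are a group $A_0$, obtained from $A$ by finitely many extensions, an injective solution $\rho:C\to A_0$, and a two-sided, non-peripheral simple closed curve $\alpha$, such that $\rho(\alpha)$ generates its own centralizer in $A_0$.*

*Proof.* We use the same names for elements of $C$ and their current images.

*Step 0: two remarks on $B(u,\mathbb Q)$.* If $r\in B\setminus E$, then $r^t$ commutes with no $g\in B\setminus\{1\}$. Indeed, $[r^t,g]$ is a reduced word if $g\notin E$, and equals $[r,g]^t\neq 1$ if $g\in E$.

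For $a,b\in B\setminus E$, each of $ta$ and $ab^t$ generates its own centralizer. Indeed, these elements are hyperbolic in the Bass–Serre tree. As $E$ is malnormal in $B$, the centralizer acts freely on the axis, so it is cyclic. The element $ta$ has cyclic length $2$, so it is not a proper power. A proper root of $ab^t$ would have cyclic length $2$, and hence nonzero image in $\mathbb Q$, whereas $ab^t$ has image zero.

Suppose $S=[x,y]d$. Every solution is injective, because $[x,y]\ne1$. Extend along $x$, replace $y$ by $ty$, and take $\alpha=y$. This settles that case.

In the other cases we use the following operation. To *twist* along a nontrivial product of consecutive atoms, extend along that product, and conjugate those atoms and their generators $x_i,y_i$ by $t$. The result is again a solution. Killing $\mathbb Q$ recovers the old solution, so nontrivial elements stay nontrivial.

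If $S=[x_1,y_1][x_2,y_2]$, take a solution $[a,b][b,a]=1$ with $[a,b]\ne1$, and go to Step 3. Otherwise start from a solution in which the atoms do not all commute. In particular $k\ge3$.

*Step 1: make all atoms nontrivial.* The values allowed for each atom form a conjugation-invariant set. So we may reorder the atoms by moves $(p,q)\mapsto(q,p^q)$, and restore their order afterwards. These moves preserve the subgroup generated by the atoms and the number of trivial atoms.

Suppose some atom is trivial. Since commutation is transitive, we can arrange three consecutive values $(a,b,1)$ with $[a,b]\ne1$.

- If the trivial atom is a commutator, replace these values by $(a,\ b^a,\ [a,b])$.
- If it is a square, replace them by $(a^2ba^{-2},\ x^2,\ a^{bx})$, where $x=ab^{-1}a^{-1}b$.

In both cases the product is still $ab$. The new values are a conjugate of $a$, a conjugate of $b$, and a nontrivial commutator or square. They do not all commute, since $\langle a,b\rangle$ is free. Repeat until no atom is trivial.

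*Step 2: one sweep of twists.* Relabel cyclically so that $[r_1,r_2]\ne1$, and put $p_j=r_1\cdots r_j$. Twist along $r_jr_{j+1}$ for $j=1,\dots,k-1$ in turn.

By Step 0, the $j$th twist makes $[r_{j+1},r_{j+2}]\neq1$ if $j\le k-2$, so the sweep can continue. For $j\ge2$ it also makes $[p_{j-1},r_j]\ne1$, since $p_{j-1}\ne1$ by induction. This in turn gives $p_j\ne1$.

*Step 3: make the solution injective.* Cut $\Sigma$ along the separating curves that represent the commutator atoms and $p_2,\dots,p_{k-2}$. The pieces are one-holed tori, and the pairs of pants $\langle p_{j-1},r_j\rangle$ with any adjacent Möbius bands attached. Each piece has Euler characteristic $-1$, so there are at least two pieces. The group of each piece is thus free of rank two. It has non-abelian image, so it embeds.

Twist along the cutting curves one at a time. Suppose $\gamma$ separates current pieces whose groups $C_1$ and $C_2$ embed. Each $C_i$ meets the centralizer of $\gamma$ exactly in $\langle\gamma\rangle$. So after the twist, reduced words of $C_1*_{\langle\gamma\rangle}C_2$ go to reduced words, and the two pieces merge into one whose group embeds. In the end $C$ embeds.

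*Step 4: choose $\alpha$.* Let $\gamma$ be the last cutting curve. Each side of $\gamma$ contains a two-sided simple closed curve that is not homotopic into $\gamma$: a component of $\partial\Sigma$, a non-separating curve in a handle, or the boundary of a Möbius band.

Join two such curves, one from each side, by a band that crosses $\gamma$ once. This gives a two-sided simple curve $\alpha=ab$, with $a\in C_1\setminus\langle\gamma\rangle$ and $b\in C_2\setminus\langle\gamma\rangle$. It is not peripheral. Its image under the last twist has the form $ab^t$ (up to exchanging the sides), so Step 0 applies. ∎

## 5. Attaching a surface

We now prove Theorem 2(b). Put $G=A_S$, and take $A_0,\rho,\alpha$ from Lemma 7. The curve $\alpha$ is not a proper power, so it bounds no Möbius band. Choose $\beta$ by (T).

Say that $g\in C$ *crosses* a curve if $g$ is hyperbolic in the splitting of $C$ along that curve. The curves $\alpha$ and $\beta$ cross each other. A nontrivial element that crosses neither is peripheral, since its closed geodesic misses $\alpha\cup\beta$. Every non-cyclic subgroup of $C$ contains nontrivial non-peripheral elements. Hence:

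(∗) *A subgroup of $C$ in which no element crosses $\alpha$ or $\beta$ is trivial or conjugate into a boundary subgroup.*

Let $\partial$ denote $\partial\Sigma$ if this is nonempty, and a single point of $\Sigma$ otherwise. Put the base point in $\partial$, on the component $d$ if there is one.

### 5.1. Blocks

For $\gamma\in\{\alpha,\beta\}$, put
$$D=C*_{\langle\gamma\rangle}(\langle\gamma\rangle\times\mathbb Q).$$
Let $C_1$ be the group of the component of $\Sigma\setminus\gamma$ that contains the base point. Define an automorphism $\theta$ of $D$, fixing $C_1$ and $\langle\gamma\rangle\times\mathbb Q$, as follows.

- If $C=C_1*_{\langle\gamma\rangle}C_2$, then $\theta$ conjugates $C_2$ by $t$.
- If $C=\langle C_1,z\mid\gamma^z=\gamma'\rangle$, then $\theta(z)=tz$.

Replacing $t$ by $t^{-1}$ gives $\theta^{-1}$. Replacing $t$ by a power of $\gamma$ turns $\theta|_C$ into an automorphism of $C$, namely a power of the Dehn twist.

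**Lemma 8.** *Suppose $g\in C$ crosses $\gamma$. In the $D$-set $D/C\sqcup D/\theta(C)$, the element $g$ fixes only the point $C$, and $\theta(g)$ fixes only the point $\theta(C)$.*

*Proof.* Since $g$ is not conjugate in $C$ into $\langle\gamma\rangle$, it fixes only one point of $D/C$. Applying $\theta$, we see that $\theta(g)$ fixes only one point of $D/\theta(C)$.

Write a conjugate of $g$ as a cyclically reduced word in the splitting of $C$. Applying $\theta^{\pm1}$ inserts letters $t^{\pm1}$. Between cyclically consecutive inserted letters stands an element of $C\setminus\langle\gamma\rangle$. In the amalgam case this element is a syllable. In the HNN case it has one of the following forms, with $c\in C_1$:
$$zc,\qquad cz^{-1},\qquad zcz^{-1}\ \ (c\notin\langle\gamma'\rangle),\qquad c\ \ (c\notin\langle\gamma\rangle).$$
So $\theta^{\pm1}(g)$ is hyperbolic in the amalgam $D$, and is not conjugate into $C$. Thus $\theta(g)$ fixes no point of $D/C$, and $g$ fixes no point of $D/\theta(C)$. ∎

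### 5.2. The chain

Let $\gamma_1,\gamma_2,\dots$ be $\alpha,\beta,\alpha,\beta,\dots$, with blocks $(D_i,\theta_i)$. Put $A_i=A_{i-1}*_CD_i$. Here $C\le D_i$ is identified with $\theta_{i-1}(C)\le D_{i-1}$, or with $\rho(C)$ if $i=1$. For an integer $L$ to be chosen, let
$$\Gamma=A_L=A_0*_CD_1*_C\cdots*_CD_L,$$
and let $T$ be the Bass–Serre tree of this chain. Its vertices have *levels* $0,\dots,L$. An edge of *type* $i$ joins levels $i-1$ and $i$. An *$i$-germ* is a segment of three edges whose middle edge has type $i$.

**Lemma 9.** *(i) $A_i=A_{i-1}(\gamma_i,\mathbb Q)$ for each $i$. In particular, $\Gamma$ is good.*

*(ii) For $i\ge2$, the stabilizer of an $i$-germ, viewed inside the group $C$ of its middle edge, is trivial or conjugate into a boundary subgroup.*

*Proof.* (i) We must show that $\gamma_i$ generates its centralizer in $A_{i-1}$. For $i=1$ this is Lemma 7.

For $i>1$, the element in question is $\theta_{i-1}(\gamma_i)$, and $\gamma_i$ crosses $\gamma_{i-1}$. By Lemma 8 it fixes a single vertex in the tree of $A_{i-2}*_CD_{i-1}$, so its centralizer lies in $D_{i-1}$. By Lemma 8 again, the centralizer lies in $\theta_{i-1}(C)$. Finally, $\gamma_i$ generates its centralizer in $C$.

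(ii) An element of the stabilizer fixes a second edge at each end of the middle edge. By Lemma 8 it crosses neither $\gamma_i$ nor $\gamma_{i-1}$. Apply (∗). ∎

We realize the chain by a space. Choose connected complexes $K_A\subset K_0$ with fundamental groups $A\le A_0$, and $K_i$ with fundamental group $D_i$. Choose based maps $f_0^+:\Sigma\to K_0$ and $f_i^-,f_i^+:\Sigma\to K_i$ that induce $\rho$, the inclusion and $\theta_i|_C$, respectively.

Since $\rho$ is a solution, we may assume that $f_0^+$ sends $\partial$ into $K_A$, taking the boundary circles to loops that represent the constants of $S$. Since $\theta_i$ sends boundary elements to conjugates of themselves, we may assume that $f_i^+=f_i^-$ on $\partial$.

Join $K_{i-1}$ to $K_i$ by a cylinder $\Sigma\times[i-1,i]$, attached by $f_{i-1}^+$ and $f_i^-$. The resulting space $K$ has fundamental group $\Gamma$. The subsets $\partial\times[i-1,i]$ fit together to give a map $\partial\times[0,L]\to K$. Call the paths $\{\mathrm{point}\}\times[0,L]$ in it *vertical arcs*.

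By van Kampen's theorem, the space
$$Z=K_A\cup(\partial\times[0,L])\cup\Sigma$$
has fundamental group $G$, the $z_j$ being stable letters. It maps to $K$, using $f_L^+$ on $\Sigma$. Let $\lambda:G\to\Gamma$ be the induced homomorphism. It is the identity on $A$.

By Lemmas 3(ii) and 9(i), Theorem 2(b) follows from the next statement.

**Proposition 10.** *For every tuple $g$ in $G$ and every $N$, we have $\lambda(g)\to_Ng$ when $L$ is large.*

### 5.3. Proof of Proposition 10

Represent the entries of $g$ by based loops in $Z$. Take each loop to be a concatenation of *elementary paths*: paths in $K_A$, paths in $\Sigma$, and vertical arcs. The total number $n_0$ of elementary paths can be taken independent of $L$. Put $w=N+n_0+1$, and let $L\ge2w^3+3$.

Let $\Omega\subset\Gamma$ contain $\lambda(g)$, with $|\Omega|\le N$.

*Step 1: choose a link.* The universal cover $\widetilde K$ projects to $T$. Let $o$ be its base point. Lift our loops to $\widetilde K$, starting at $o$. Let $W$ consist of $o$, the points $\omega o$ for $\omega\in\Omega$, and the endpoints of the lifted elementary paths. Then $|W|\le w$, and every point of $W$ lies at level $0$ or $L$.

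Each triple in $W$ spans a tripod in $T$, possibly degenerate. These tripods have at most $w^3$ centres. So we can fix $i$, with $2\le i\le L-1$, such that no centre has level $i-1$ or $i$.

*Step 2: cut the link.* Remove $(\Sigma\setminus\partial)\times(i-1,i)$ from $K$, and call the result $K^\circ$. It consists of a lower part and an upper part, joined by $\partial\times[i-1,i]$. The two parts have fundamental groups
$$\Gamma^-=A_{i-1},\qquad\Gamma^+=D_i*_C\cdots*_CD_L.$$
Slide the two ends of $\partial\times[i-1,i]$ along the vertical arcs to levels $0$ and $L$. This shows that
$$P:=\pi_1K^\circ=\Gamma^-*_AG*_C\Gamma^+ .$$
Here $C\le\Gamma^+$ is the top copy $\theta_L(C)$, and the inclusion $G\le P$ is induced by $Z\to K^\circ$. The natural map $\iota:P\to\Gamma$ is $\lambda$ on $G$ and the inclusion on $\Gamma^\pm$.

*Step 3: lift $\Omega$ to $P$.* Let $\widehat K$ be the preimage of $K^\circ$ in $\widetilde K$. It is a union of *chambers* and *gates*.

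- The chambers are the components of the preimages of the lower and upper parts. They are simply connected, because $\Gamma^\pm$ embed in $\Gamma$.
- The gates are the components of the preimage of $\partial\times[i-1,i]$. They are strips, or arcs if $\Sigma$ is closed.

If $\partial\Sigma\neq\emptyset$, the gates over a given edge of type $i$ correspond to the boundary lines of $\widetilde\Sigma$. A nontrivial element of $C$ preserves at most one of them.

By Lemma 9(ii), the stabilizer of an $i$-germ preserves some gate over the middle edge. So we can assign to every $i$-germ, $\Gamma$-equivariantly, a gate over its middle edge.

A lifted vertical arc projects to a geodesic of $T$, and so determines an $i$-germ. We may assume that the gate assigned to this germ is the one through which the arc passes. If $\partial\Sigma\neq\emptyset$, this is forced, since a conjugate of a boundary subgroup preserves both that germ and that gate. If $\Sigma$ is closed, the lifted vertical arcs form a single orbit and their germs have trivial stabilizers, so we make the assignment in this way.

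Let $x,y\in\widetilde K$ lie at levels $0$ or $L$. Each edge of type $i$ on the geodesic between their images in $T$ is the middle edge of a germ in that geodesic. Let $p(x,y)$ be a path in $\widehat K$ from $x$ to $y$ that passes through the gates assigned to these germs, in order, and otherwise stays in chambers. It is well defined up to homotopy in $\widehat K$, and it is equivariant.

We claim that for $x,y,z\in W$,
$$p(x,y)\,p(y,z)\simeq p(x,z)\quad\text{in }\widehat K.\tag{4}$$
By Step 1, no edge of type $i$ in the tripod touches the centre. So the whole germ of such an edge lies in one leg, and the two sides containing that leg use the same gate. The three paths therefore lie in a union of chambers and gates arranged as a tree. This union is simply connected, which proves (4).

For $\omega\in\Omega$, let $s(\omega)\in P$ be the class of the projection of $p(o,\omega o)$. Then $\iota s(\omega)=\omega$. By (4) and equivariance, $s(\omega\omega')=s(\omega)s(\omega')$ whenever $\omega,\omega',\omega\omega'\in\Omega$.

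A lifted elementary path from $x$ to $y$ is homotopic to $p(x,y)$: either it stays in one chamber, or it is a vertical arc and passes through its assigned gate. So (4) also gives $s(\lambda(g))=g$.

*Step 4: return from $P$ to $G$.* The finite set $s(\Omega)$ lies in a subgroup
$$P_0=B^-*_AG*_CB^+.$$
Here $B^-\le\Gamma^-$ is generated by $A$ and a finite set, and $B^+\le\Gamma^+$ is finitely generated and contains the top copy of $C$. Thus $\iota(P_0)$ is generated by $A$ and a finite set, and it contains $\Omega$.

The group $\Gamma$ is obtained from $A$ by finitely many extensions. Undo them from the top down, using Lemma 4. At each stage, replace $\mathbb Q$ by a cyclic subgroup $\langle\tau\rangle$ that contains $t$ and the finitely many other elements of $\mathbb Q$ in use. This gives a retraction $\eta:\iota(P_0)\to A$ that kills no nontrivial element of $\Omega$.

The stage that undoes $D_j$ sends $\tau$ to a power of $\gamma_j$, by Lemma 9(i). So it maps the part of $D_j$ in use onto $C$, and it maps $\theta_j(C)$ isomorphically onto $C$. Together, the stages $j=L,\dots,i$ map $B^+$ onto the edge group of type $i$, and they map the top copy of $C$ isomorphically onto that group. Hence there is a retraction $\nu:B^+\to C$ onto the top copy with $\eta\nu=\eta|_{B^+}$.

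Define a retraction $q:P_0\to G$ to be $\eta$ on $B^-$, the identity on $G$, and $\nu$ on $B^+$. Then $\eta\lambda q=\eta\iota$, as one checks on each of the three factors. For $\omega\in\Omega\setminus\{1\}$ we get
$$\eta\lambda\bigl(qs(\omega)\bigr)=\eta(\omega)\ne1 .$$
So $qs:\Omega\to G$ is a local embedding, and it sends $\lambda(g)$ to $g$. This proves Proposition 10 and Theorem 2(b). ∎

## 6. End of the proof

**Proof of Theorem 2(c).** Suppose $F\le B\le B'$, where $B'$ is good. Suppose also that for every finite subset of $B'$, some retraction $B'\to B$ kills none of its nontrivial elements. Then $B$ is good, by Lemma 3(ii) with $a=g$. We use this twice.

By (b), the group $A*\langle x,y,x',y'\mid[x,y][x',y']\rangle$ is good. Put $c=[x,y]$, and retract this group onto $A*F(x,y)$ by
$$x'\mapsto y^{c^n},\qquad y'\mapsto x^{c^n}.$$
By (B), applied to each syllable, any given nontrivial element survives for large $n$. So $A*F(x,y)$ is good.

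Now fix $a\in A\setminus\{1\}$, and retract onto $A*\langle x\rangle$ by $y\mapsto x^nax^n$. Consider a reduced word that involves $y$. For large $n$, each inserted letter $a^{\pm1}$ in its image is flanked by nonzero powers of $x$, so the image is nontrivial. Hence $A*\langle x\rangle$ is good. ∎

**Proof of Theorem 1.** Suppose that $(F*F(X))/\langle\!\langle U\rangle\!\rangle$ is good. If a word $w$ vanishes on all solutions of $U$ in $F$, then the sentence $\forall X(U=1\to w=1)$ holds in this group, so $w$ is trivial in it. This group is therefore the coordinate group.

By Theorem 2(b), (c) and induction on the steps of $U$, it follows that $G=(F*F(X))/\langle\!\langle U\rangle\!\rangle$ and that $G$ is good. The hypothesis of Theorem 1 is an $\forall\exists$-sentence, so it holds in $G$. Applying it to the tuple $X$ of $G$ gives $y$.

The word problem in $G$ is solvable, uniformly in $U$. Given a word, enumerate in parallel the consequences of $U$ and the solutions of $U$ in $F$. Eventually the word either appears as a consequence or is nontrivial under a solution. So $y$ can be found by testing all tuples of words. ∎

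## 7. The parametrization theorem

A *tower* is a group $G$ obtained from $F$ by finitely many steps of three kinds:

- $B\mapsto B*\mathbb Z$;
- $B\mapsto B_S$, with $S$ regular over $B$;
- $B\mapsto B(u_j,t_j)$, with $u_j\in B\setminus\{1\}$. We number these steps $j=1,\dots,p$.

For $M\ge1$ and $k\in\mathbb Z^p$, the *closure* $G_{k,M}$ is the tower built by the same steps, except that the $j$th centralizer step adjoins a letter $\tau_j$, and $t_j$ stands for $u_j^{k_j}\tau_j^M$. By normal forms and induction, $G\le G_{k,M}$.

Call a retraction $h:G\to F$ *admissible* if there is $m\in\mathbb Z^p$ with $h(t_j)=h(u_j)^{m_j}$ for all $j$. If $m\equiv k\pmod M$, then $h$ extends to an admissible retraction of $G_{k,M}$, by
$$\tau_j\mapsto h(u_j)^{(m_j-k_j)/M}.$$

**Theorem 11.** *Let $G$ be a tower generated by $F$ and $X$, and let $U(X)=1$ be a finite system of relations that hold in $G$. Let $\varphi$ be quantifier-free, and suppose $F\models\forall X(U=1\to\exists Y\varphi)$. Then one can effectively find finitely many closures of $G$ such that:*

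- *$\varphi(X,Y)$ has a solution $Y$ in each of them;*
- *every admissible retraction of $G$ extends to an admissible retraction of one of them.*

*Proof.* Fix a profinite vector $\xi\in\widehat{\mathbb Z}^p$, and choose $k(M)\in\mathbb Z^p$ with $k(M)\equiv\xi\pmod M$. If $M$ divides $M'$, then $G_{k(M),M}$ embeds in $G_{k(M'),M'}$ over $G$, by
$$\tau_j\mapsto u_j^{(k_j(M')-k_j(M))/M}\,(\tau_j')^{M'/M}.$$
The union of these groups over $M=1!,2!,\dots$ is obtained from $F$ by the three operations of Theorem 2, so it is good. Thus $\varphi(X,Y)$ has a solution in the union, and hence in some $G_{k(M),M}$.

This attaches to each $\xi$ an open neighbourhood $k(M)+M\widehat{\mathbb Z}^p$. By compactness, finitely many of these neighbourhoods cover $\widehat{\mathbb Z}^p$, and hence $\mathbb Z^p$. The corresponding closures have the required properties.

For effectivity, note that each closure has a recursively enumerable presentation. Consider the finite system consisting of its quadratic equations and the conditions $[\tau_j,u_j]=1$ and $u_j\ne1$. Every solution of this system in $F$ defines a homomorphism on the closure, because commutation is transitive. Conversely, every nontrivial element survives under some such solution, because the closure embeds in a good group. So the word problem is uniformly solvable, as in Section 6. Now search for finitely many closures, with solutions $Y$, whose congruence classes cover $\mathbb Z^p$. ∎

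Theorem 11 is the parametrization theorem for normalized NTQ systems, in the form of [KM, Theorem 13], with admissible solutions in place of fundamental ones. Fundamental solutions in the sense of [KM] are admissible. A free abelian factor $\mathbb Z^n$ is covered by embedding it in the group generated by a new free letter and $n$ extensions of its centralizer.

We do not reprove the variant for arbitrary systems [KM, Theorem 14]. It also needs the description of all solutions of a system by NTQ systems, which is a separate theorem.

## References

[AF] S. André, J. Fruchter, *Formal solutions and the first-order theory of acylindrically hyperbolic groups*, arXiv:2005.00216.

[AL] I. Agol, Y. Liu, *Presentation length and Simon's conjecture*, J. Amer. Math. Soc. 25 (2012).

[Ba] G. Baumslag, *On generalised free products*, Math. Z. 78 (1962).

[BS] A. Byron, R. Sklinos, *Fields definable in the free group*, arXiv:1512.07922.

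[CGN] M. Casals-Ruiz, A. Garreta, J. de la Nuez González, *On the positive theory of groups acting on trees*, arXiv:1910.09000.

[De] T. Delzant, *Sur l'accessibilité acylindrique des groupes de présentation finie*, Ann. Inst. Fourier 49 (1999).

[dN] J. de la Nuez González, *On expansions of non-abelian free groups by cosets of a finite index subgroup*, arXiv:1707.03066.

[Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985).

[FLP] A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

[GLS] V. Guirardel, G. Levitt, R. Sklinos, *Towers and the first-order theory of hyperbolic groups*, arXiv:2007.14148.

[He] S. Heil, *Test sequences and formal solutions over hyperbolic groups*, arXiv:1811.06430.

[KM] O. Kharlampovich, A. Myasnikov, *Implicit function theorem over free groups*, J. Algebra 290 (2005), 1–203; arXiv:math/0312509.

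[KM1] O. Kharlampovich, A. Myasnikov, *Irreducible affine varieties over a free group I*, J. Algebra 200 (1998).

[KM2] O. Kharlampovich, A. Myasnikov, *Algebraic geometry over free groups: lifting solutions into generic points*, arXiv:math/0407110.

[Me] Yu. I. Merzlyakov, *Positive formulae on free groups*, Algebra i Logika 5 (1966).

[Pe] R. C. Penner, *A construction of pseudo-Anosov homeomorphisms*, Trans. Amer. Math. Soc. 310 (1988).

[Ro] P. Rolli, *Split quasicocycles*, arXiv:1305.0095.

[Sa] G. S. Sacerdote, *Elementary properties of free groups*, Trans. Amer. Math. Soc. 178 (1973).

[Se] Z. Sela, *Diophantine geometry over groups II: completions, closures and formal solutions*, Israel J. Math. 134 (2003).

[Th] W. P. Thurston, *On the geometry and dynamics of diffeomorphisms of surfaces*, Bull. Amer. Math. Soc. 19 (1988).
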